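\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Alt}{\operatorname{Alt}}

\title{Homology of multiple point spaces in arbitrary corank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the integral homology of the double point space of a stable
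perturbation of an $\mathcal A$-finite germ $(\CC^n,0)\to(\CC^{n+c},0)$,
$0<c<n$, of any corank. It is free, and below the middle dimension it is given
by a closed formula in the Euler characteristics of the corank loci. For the
higher multiple point spaces we extend the vanishing theorem for alternating
homology to other representations of the symmetric group.

\medskip
\noindent MSC classification: 58K15, 32S30, 32S60.

\noindent Keywords: multiple point spaces, vanishing homology, corank.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon(\CC^n,0)\to(\CC^{n+c},0)$, $c\geq1$, be an $\mathcal A$-finite germ
with a stable perturbation $f_t$. The self-intersections of $f_t$ are recorded
by its multiple point spaces $D^k(f_t)$. When $f$ has corank one, these are
Milnor fibres of isolated complete intersection singularities, by a theorem of
Marar and Mond \cite{MM}. Their reduced homology is then free and lies in the
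middle dimension. For corank one germs with non-isolated instability, a
connectivity bound was proved in \cite{PZ}.

In higher corank the multiple point spaces need not be complete intersections,
and they can remain singular for stable maps. The general results in this
setting concern the part of the homology on which the symmetric group acts by
the sign character. This alternating part computes the homology of the image
\cite{GM}. Houston \cite{Hou} showed that it still lies in the middle
dimension, and Liu, Pe\~nafort Sanchis and Zach \cite{LPZ} used perverse
sheaves to treat non-isolated instabilities. The problem of finding the rest of
the homology was taken up by Mond \cite{Mon}, who worked out two germs of
corank two. To our knowledge it has remained open in general, even for $k=2$.

We solve this problem for double points, in every corank and with integer
coefficients. For $k\geq3$ we do not compute all the groups. We prove that they
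vanish in a range which depends only on the dimensions, the corank and the
representation of $S_k$. In corank three or more, this second result is
restricted to Young diagrams with at most seven columns, which is no
restriction when $k\leq7$.

Three known ideas enter the proofs. We estimate vanishing cycles by means of
perverse sheaves, as in \cite{LPZ}. We resolve degeneracy loci by Hermitian
forms, following Vassiliev \cite{Vas}. Finally, we compare the Grassmann
modifications of these loci with Grassmannians; for smoothings of isolated
determinantal singularities, such a comparison is due to Zach \cite{Zac}.

\section{Overview and results}

Throughout, $f\colon(\CC^n,0)\to(\CC^{n+c},0)$ is a finite germ of corank
$r\geq1$, with $c\geq1$, and
\[
  F=(f_t,t)\colon X\to Y\subset\CC^{n+c}\times\CC
\]
is a small finite representative of a one-parameter unfolding, with
$F^{-1}(0)=\{0\}$. We fix a small closed ball $B\subset\CC^{n+c}$ around the
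origin, and then a sufficiently small $t\neq0$. We write $D^k_t$ for the part
of $D^k(f_t)$ lying over $B$. Its expected dimension is
\[
  n_k=n-(k-1)c.
\]

Suppose first that $f$ is $\mathcal A$-finite and that $F$ is a stabilization.
Let $\Sigma^i_t\subset f_t^{-1}(B)$ be the set where $f_t$ has corank at least
$i$. For $S\subset\{0,\dots,r-1\}$ put
\[
  \sigma(S)=\sum_{l\in S}(2l+1),\qquad w(S)=\sigma(S)+c\,|S|.
\]
Define integers $\mu_1,\dots,\mu_r$ by
\begin{equation}\label{eq:mu}
  (-1)^{n-i(i+c)}\mu_i=\sum_{j=i}^r\binom{j-1}{i-1}\chi(\Sigma^j_t)
  -\#\{S: |S|=i,\ w(S)\leq n\}.
\end{equation}
We shall see that they are non-negative. One has $\mu_i=0$ if $n<i(i+c)$. If
$n\geq r(r+c)$, the corank $r$ locus of $f$ is an isolated complete
intersection singularity, and $\mu_r$ is its Milnor number. Finally, let
\[
  \mathcal S=\{S: \emptyset\neq S\subset\{1,\dots,r-1\},\ n-c\leq w(S)\leq n\}.
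\]

\begin{theorem}\label{thm:double}
Let $F$ be a stabilization of an $\mathcal A$-finite germ $f$, and assume
$n>c$. The groups $H_q(D^2_t;\ZZ)$ are free and vanish for $q>n_2$. Their
ranks $b_q$ satisfy
\[
  \sum_{q<n_2}b_qz^q
  =1+\sum_{i=2}^r\mu_i\,z^{\,n-ic-1}+\sum_{S\in\mathcal S}z^{\,\sigma(S)-1}
\]
and
\[
  b_{n_2}=2\dim H^{\Alt}_{n_2}(D^2_t;\QQ)-\mu_1.
\]
The group $S_2$ acts trivially in degrees $q<n_2$.
\end{theorem}

For the second theorem, $f$ need not be $\mathcal A$-finite and $F$ may be any
one-parameter unfolding. Let $d$ be the dimension of the instability locus of
$f$, with $d=0$ if $f$ is stable. The irreducible representations of $S_k$ are
indexed by partitions $\lambda=(\lambda_1\geq\dots\geq\lambda_\ell>0)$ of $k$,
where $(k)$ gives the trivial representation and $(1,\dots,1)$ the sign.

\begin{theorem}\label{thm:higher}
Put $\delta=(r-1)c+1$.
\begin{enumerate}[i)]
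\item If $k\leq7$, then $\tilde H_q(D^k_t;\ZZ)=0$ for
\[
  0\leq q<n_k-d-(k-1)\delta.
\]
\item Let $k$ be arbitrary, and let $\lambda$ be a partition of $k$ with $\ell$
parts and $\lambda_1\leq7$. Then the $\lambda$-isotypic part of
$\tilde H_q(D^k_t;\QQ)$ is zero for
\[
  0\leq q<n_k-d-(k-\ell)\delta.
\]
\end{enumerate}
If $f_t$ has corank at most two everywhere for $t\neq0$, in particular if
$r\leq2$, both statements hold for all $k$ and all $\lambda$.
\end{theorem}

For the sign representation we have $\ell=k$, and ii) is the known vanishing of
alternating homology. In corank one the bound of \cite{PZ} is better, so the
interest of the theorem lies in the case $r\geq2$. Sharpness is discussed in
Section \ref{sec:sharp}.

\begin{example}\label{ex:corank2}
Let $r=2$ in Theorem \ref{thm:double}. Below the middle dimension, the reduced
homology of $D^2_t$ is
\[
\begin{array}{ll}
  0 & \text{if } n\leq c+2,\\
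  \ZZ \text{ in degree } 2 & \text{if } c+3\leq n\leq 2c+3,\\
  \ZZ^{\mu_2} \text{ in degree } n-2c-1 & \text{if } n\geq 2c+4.
\end{array}
\]
In the second case $f_t$ has no points of corank two. The class in degree two
remembers the corank of the original germ.
\end{example}

\begin{example}\label{ex:c1}
Let $c=1$ and $2\leq n\leq11$, with $r$ arbitrary. Below the middle dimension,
the reduced homology of $D^2_t$ is the sum of the following groups:
\begin{itemize}
\item $\ZZ^{\mu_2}$ in degree $n-3$, if $n\geq6$ and $r\geq2$;
\item $\ZZ$ in degree $2\lfloor n/2\rfloor-2$, if $n\geq4$ and
$r\geq\lfloor n/2\rfloor$;
\item $\ZZ$ in degree $7$, if $n\geq10$ and $r\geq3$.
\end{itemize}
\end{example}

\section{Preliminaries}

\subsection{Multiple point spaces}

Our reference for stability is \cite{MNB}. We use three standard facts. An
$\mathcal A$-finite germ is stable away from the origin. The differential of a
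stable map is transverse to the rank strata. Two branches of a stable map
through one point of the target are transverse.

For a finite stable map, $D^k$ is the closure of the set of $k$-tuples of
distinct points with a common image. For any other finite map it is obtained
locally by restricting $D^k$ of a stable unfolding. The result does not depend
on the unfolding \cite{NP}. We only use the underlying set.

The \emph{multiplicity} of a finite map $g$ at $x$ is the length at $x$ of the
fibre $g^{-1}(g(x))$. Let $\widehat D^k(g)$ be the set of $k$-tuples with a
common image in which the number of occurrences of each point is at most its
multiplicity. This set is closed, because the total length of a fibre of a
finite map is upper semicontinuous.

\begin{lemma}\label{lem:hat}
We have $D^k(g)\subset\widehat D^k(g)$. A tuple in $\widehat D^k(g)$ belongs to
$D^k(g)$ if $g$ has corank at most two at every point which occurs in it more
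than seven times.
\end{lemma}

\begin{proof}
Multiplicities do not change on passing to an unfolding. The inclusion
therefore follows from the closedness of $\widehat D^k$ for a stable unfolding.

Suppose that the tuple lies over $y$ and consists of distinct points $x_a$
repeated $j_a$ times. Choose a subscheme $Z_a\subset g^{-1}(y)$ of length $j_a$
supported at $x_a$. It either has length at most seven or lies in a smooth
surface. In both cases it is smoothable, by \cite{CEVV} and \cite{Fog}
respectively. Thus $\bigcup Z_a$ is the special fibre of a finite flat family
of subschemes of the source, over a disc, whose general fibre is reduced.

Lift the components of $g-y$ to the ideal of this family. We obtain an
unfolding of the multi-germ of $g$ at $y$ in which $k$-tuples of distinct
points with a common image converge to the given tuple. The same holds in a
stable unfolding of this unfolding, so the tuple belongs to $D^k(g)$.
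\end{proof}

In particular, $D^2(g)$ consists of the pairs of distinct points with a common
image and the pairs $(x,x)$ at which $g$ is not immersive.

\subsection{Perverse sheaves and Milnor fibres}

Sheaves and cohomology have coefficients in an arbitrary field $\KK$. All
complexes are bounded and complex constructible. For a locally closed set $Z$,
we write $\KK_Z$ for its constant sheaf extended by zero. The facts about the
perverse $t$-structure used below can be found in \cite[Chapter 10]{KS} and
\cite[Chapters 4 and 5]{Dim}.

\begin{definition}
For a complex $\mathcal K$ on a complex manifold $M$, we write
$\cd\mathcal K\leq s$ if $\mathcal K[\dim M-s]\in{}^pD^{\geq0}$.
\end{definition}

This is a local condition. For example, $\cd\KK_Z\leq s$ when $Z$ is a closed
submanifold of codimension $s$.

\begin{lemma}\label{lem:cd}
The condition $\cd\leq s$ is preserved by extensions and direct summands.
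Moreover, if $\cd\mathcal K\leq s$ and $\cd\mathcal K'\leq s'$ on $M$, then
\begin{enumerate}[i)]
\item $\cd\mathcal K[a]\leq s+a$ for every $a\in\ZZ$;
\item $\cd g^*\mathcal K\leq s$ for every holomorphic map of manifolds
$g\colon M'\to M$;
\item $\cd(\mathcal K\otimes\mathcal K')\leq s+s'$;
\item $\cd g_*\mathcal K\leq s+\dim M'-\dim M$ for every finite map
$g\colon M\to M'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first sentence and i) are formal, and iv) is the $t$-exactness of finite
direct images.

Statement ii) holds for submersions. Factoring $g$ through its graph reduces
it, locally, to the inclusion $\iota$ of a smooth hypersurface. Let $\jmath$ be
the inclusion of the complement. Since $\jmath_!$ is $t$-exact, the triangle
$\mathcal K[-1]\to\iota_*\iota^*\mathcal K[-1]\to\jmath_!\jmath^*\mathcal K$
shows that $\iota^*[-1]$ preserves ${}^pD^{\geq0}$.

For iii), the external product is $t$-exact over a field, and we apply ii) to
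the diagonal.
\end{proof}

We denote nearby and vanishing cycles by $\psi$ and $\phi$, without shifts. The
stalk $\mathcal H^q(\psi\mathcal K)_0$ is the cohomology of the Milnor fibre
with coefficients in $\mathcal K$. Both functors commute with proper direct
images. For the spaces finite over $Y$ considered here, we may therefore
compute this cohomology either over the ball $B$ or in a ball of their own
ambient space.

\begin{lemma}\label{lem:lef}
Let $\mathcal K$ be a complex near $0\in\CC^m\times\CC$ with
$\cd\mathcal K\leq s$, and take $\psi$ and $\phi$ with respect to the last
coordinate $t$.
\begin{enumerate}[i)]
\item If the support of $\phi\mathcal K$ has dimension at most $d$, then
\[
  \mathcal H^q(\mathcal K)_0\to\mathcal H^q(\psi\mathcal K)_0
\]
is bijective for $q<m-s-d$ and injective for $q=m-s-d$.
\item If $\mathcal K[m+1-s]$ is perverse on $\{t\neq0\}$, then
$\mathcal H^q(\psi\mathcal K)_0=0$ for $q>m-s$.
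\end{enumerate}
\end{lemma}

\begin{proof}
The functors $\psi[-1]$ and $\phi[-1]$ are $t$-exact, so
$\phi\mathcal K[m-s]\in{}^pD^{\geq0}$. An object of ${}^pD^{\geq0}$ whose
support has dimension at most $d$ has no cohomology sheaves in degrees below
$-d$. Now i) follows from the triangle
$\mathcal K|_{t=0}\to\psi\mathcal K\to\phi\mathcal K$. In ii), the complex
$\psi\mathcal K[m-s]$ is perverse, so its stalks vanish in positive degrees.
\end{proof}

\section{Degeneracy loci and double points}

\subsection{The conical resolution}\label{sec:conical}

Let $E=\Hom(\CC^m,\CC^{m+b})$ with $b\geq0$, and let $Z\subset E$ be the set of
non-injective maps. For $1\leq i\leq m$ put
\[
  T^i=\{(A,W)\in E\times\Gr(i,m): W\subset\ker A\}.
\]
This is a vector bundle over $\Gr(i,m)$, of total dimension $\dim E-i(i+b)$.
Let $\mathcal T_i$ be the derived direct image of $\KK_{T^i}$ on $E$.

Over the set where $\dim\ker A=j>i$, the fibres of $T^i\to E$ have dimension
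$i(j-i)$. This set has codimension $(j-i)(j+i+b)>2i(j-i)$ in the image. Hence
the map is small, and $\mathcal T_i[\dim T^i]$ is perverse. In particular,
$\cd\mathcal T_i\leq i(i+b)$.

Let $R$ be the space of pairs $(A,H)$, where $H$ is a positive semidefinite
Hermitian operator on $\CC^m$ of trace one and $AH=0$. The projection $R\to Z$
is proper, with non-empty convex fibres. Filter $R$ by the closed sets $R^i$ on
which $H$ has rank at most $i$. Then $R^1=T^1$, and
\[
  R^i\setminus R^{i-1}\to T^i,\qquad (A,H)\mapsto(A,\im H),
\]
is a bundle of open balls of real dimension $i^2-1$. It is orientable because
its structure group $U(i)$ is connected. Consequently $\KK_Z$ is an iterated
extension of the complexes $\mathcal T_i[1-i^2]$.

This gives the following form of a well-known bound, cf.\ \cite{BS}.

\begin{lemma}\label{lem:matrices}
We have $\cd\KK_{E\setminus Z}\leq mb$.
\end{lemma}

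\begin{proof}
Since $\cd\mathcal T_i[1-i^2]\leq ib+1$, we have $\cd\KK_Z\leq mb+1$. Use the
triangle $\KK_Z[-1]\to\KK_{E\setminus Z}\to\KK_E$.
\end{proof}

Now let $K\to E$ be an analytic map from a compact semianalytic set, and denote
pullbacks to $K$ by a subscript. The filtration of $R_K$ gives a spectral
sequence
\begin{equation}\label{eq:ss}
  E_1^{i,q-i}=H^{q+1-i^2}(T^i_K)\ \Longrightarrow\ H^q(Z_K),\qquad i\geq1.
\end{equation}
Let $x_1,\dots,x_i$ be the Chern roots of the tautological bundle $W$. For a
set $S$ of $i$ non-negative integers, consider the Schur polynomial
\[
  s_S=\frac{\det(x_a^{\,l})_{1\leq a\leq i,\ l\in S}}
  {\prod_{a<a'}(x_{a'}-x_a)}\in H^{\sigma(S)-i^2}(T^i_K).
\]
It has total degree $\sigma(S)-1$ in \eqref{eq:ss}. The classes $s_S$ with
$S\subset\{0,\dots,r-1\}$ and $|S|=i$ form a basis of $H^*(\Gr(i,r))$.

\begin{lemma}\label{lem:d1}
In \eqref{eq:ss} we have $d_1s_S=\pm s_{S\cup\{0\}}$ if $0\notin S$, and
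$d_1s_S=0$ if $0\in S$.
\end{lemma}

\begin{proof}
Consider the bundle of closed balls over $T^{i+1}_K$ whose fibre at $W'$
consists of the operators $H$ with $\im H\subset W'$. It maps properly to
$R^{i+1}_K$, respecting the filtration by rank, and homeomorphically on the
part of rank $i+1$. Its part of rank $i$ is an open subset of the boundary
sphere bundle. It is also the pullback of $R^i_K\setminus R^{i-1}_K$ to the
$\PP^i$-bundle $P\to T^{i+1}_K$ of hyperplanes $W\subset W'$.

Under the Thom isomorphism, the coboundary from a sphere bundle to its open
ball bundle is integration along the fibre, up to sign. Hence $\pm d_1$ is the
pullback from $T^i_K$ to $P$ followed by the Gysin map of $P\to T^{i+1}_K$.
This sends a symmetric polynomial $p$ in $i$ variables to
\[
  \sum_{a=1}^{i+1}\frac{p(x_1,\dots,\widehat{x_a},\dots,x_{i+1})}
  {\prod_{a'\neq a}(x_a-x_{a'})}.
\]
For $p=s_S$, multiply this sum by the Vandermonde determinant in $i+1$
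variables. Up to sign, the result is the Laplace expansion of the determinant
with columns $(x_a^{\,l})_a$, $l\in S$, and one further column of ones.
\end{proof}

\subsection{The singular locus}

For the rest of this section we assume the hypotheses of Theorem
\ref{thm:double}. Take $m=n$ and $b=c$, and map $K=f_t^{-1}(B)$ to $E$ by the
differential of $f_t$. Then $Z_K=\Sigma^1_t$. We write $T^i_t$ for $T^i_K$.

\begin{lemma}\label{lem:Ti}
For $1\leq i\leq r$, the space $H^*(T^i_t)$ has a basis consisting of the
classes $s_S$ with
\[
  S\subset\{0,\dots,r-1\},\qquad |S|=i,\qquad w(S)\leq n,
\]
and of $\mu_i$ further classes of degree $n-i(i+c)$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the pullback of $\mathcal T_i$ under
$(x,t)\mapsto df_t(x)$. By Lemma \ref{lem:cd}, $\cd\mathcal K\leq i(i+c)$. At
every point $(x,t)\neq(0,0)$ near the origin, the map $df_t$ is transverse to
the rank strata. So at such points $\mathcal K[n+1-i(i+c)]$ is perverse, and
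$t$ is a submersion on the strata of the induced Whitney stratification. In
particular $\phi\mathcal K$ is supported at the origin.

The stalk of $\mathcal K$ at the origin is $H^*(\Gr(i,r))$. By Lemma
\ref{lem:lef}, the map $H^q(\Gr(i,r))\to H^q(T^i_t)$ is bijective for
$q<n-i(i+c)$ and injective for $q=n-i(i+c)$, while $H^q(T^i_t)=0$ for larger
$q$. This map sends $s_S$ to $s_S$, and the inequality
$\deg s_S\leq n-i(i+c)$ is equivalent to $w(S)\leq n$.

It remains to count the other classes. The fibre of $T^i_t$ over a point of
corank exactly $j$ has Euler characteristic $\binom ji$. Hence
\[
  \chi(T^i_t)=\sum_{j\geq i}\binom{j-1}{i-1}\chi(\Sigma^j_t).
\]
All the $s_S$ have even degree, so the number is $\mu_i$ by \eqref{eq:mu}.
\end{proof}

\begin{proposition}\label{prop:sigma}
Over every field,
\[
  \sum_q\dim H^q(\Sigma^1_t)\,z^q
  =1+\sum_{i=1}^r\mu_i\,z^{\,n-ic-1}+\sum_{S\in\mathcal S}z^{\,\sigma(S)-1}.
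\]
Moreover, $H^{n_2-1}(\Sigma^1_t)\to H^{n_2-1}(T^1_t)$ is surjective.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:Ti}, column $i$ of \eqref{eq:ss} lies in total degrees at
most $n-ic-1$. A differential increases both the column and the total degree.
Therefore
\begin{equation}\label{eq:band}
  \text{all differentials vanish on column $i$ in total degrees }
  q\geq n-(i+1)c-1.
\end{equation}
This applies to the $\mu_i$ further classes, whose total degree is $n-ic-1$.

We have $w(S\cup\{0\})=w(S)+c+1$ when $0\notin S$. By Lemma \ref{lem:d1}, the
differential $d_1$ cancels $s_S$ against $s_{S\cup\{0\}}$ whenever $S$ is
non-empty, $0\notin S$ and $w(S)<n-c$. It vanishes on the other basis elements.
Thus $E_2$ has a basis consisting of $s_{\{0\}}$, the further classes, and the
$s_S$ with $S\in\mathcal S$.

The class $s_{\{0\}}=1$ is a permanent cycle. For $S\in\mathcal S$ with
$|S|=i$, the total degree of $s_S$ is
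\[
  w(S)-ic-1\geq n-(i+1)c-1,
\]
so \eqref{eq:band} applies again. Hence $E_2=E_\infty$, which proves the
formula. The map in the last assertion is the edge map to column $1$. It is
surjective in degree $n_2-1=n-c-1$ by \eqref{eq:band}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:double}}

Choose a holomorphic matrix $\alpha(x,x',t)$ with
\[
  f_t(x)-f_t(x')=\alpha(x,x',t)(x-x'),\qquad \alpha(x,x,t)=df_t(x).
\]
Let $g=(x-x',\alpha)\colon(\CC^{2n+1},0)\to\CC^n\times E$. By Lemma
\ref{lem:hat}, $D^2(F)=g^{-1}(V)$, where
\[
  V=\{(v,A): Av=0,\ \ker A\neq0\}.
\]
This variety is the image of the manifold
\[
  \widetilde V=\{(v,A,W): (A,W)\in T^1,\ v\in W\},
\]
which has dimension $\dim E-c$. The projection $\rho\colon\widetilde V\to V$ is
an isomorphism where $v\neq0$. Over the set where $v=0$ and $\dim\ker A=j$, its
fibre is $\PP^{j-1}$. This set has codimension $j(j+c)-c>2(j-1)$ in $V$, so
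$\rho$ is small. As $V$ has codimension $n+c$, the complex
$\mathcal K=g^*R\rho_*\KK_{\widetilde V}$ satisfies $\cd\mathcal K\leq n+c$.

Stratify $V$ by the open set $\{v\neq0\}$ and the rank strata in $\{v=0\}$.
This is a Whitney stratification, since it is invariant under
$GL_n\times GL_{n+c}$ and the non-open strata are orbits. For fixed $t$, the
map $g$ is transverse to it wherever $f_t$ is stable. Indeed, at a point with
$x\neq x'$ transversality says that $f_t(x)-f_t(x')$ is a submersion. At a
point with $x=x'$ it says that $df_t$ is transverse to the rank stratum.

Thus both parts of Lemma \ref{lem:lef} apply, with $m=2n$, $s=n+c$ and $d=0$.
Write $e=n_2$, and let $\widetilde D_t\to D^2_t$ be the pullback of $\rho$. We
obtain
\[
  H^q(\widetilde D_t)\cong H^q(\PP^{r-1})\ \text{ for } q<e,\qquad
  H^q(\widetilde D_t)=0\ \text{ for } q>e,
\]
where the classes of degree below $e$ are multiples of powers of $c_1(W)$.

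The preimage in $\widetilde D_t$ of the diagonal $\Sigma^1_t\subset D^2_t$ is
$T^1_t$. Comparing with Lemma \ref{lem:Ti} for $i=1$, we find that
$H^q(\widetilde D_t,T^1_t)=0$ for $q\neq e$, and that the coboundary
\[
  H^{e-1}(T^1_t)\to H^e(\widetilde D_t,T^1_t)
\]
has rank $\mu_1$. The map $\widetilde D_t\to D^2_t$ is proper and is a
homeomorphism off the diagonal, so
\[
  H^*(D^2_t,\Sigma^1_t)\cong H^*(\widetilde D_t,T^1_t).
\]
By the surjectivity in Proposition \ref{prop:sigma}, the coboundary
$H^{e-1}(\Sigma^1_t)\to H^e(D^2_t,\Sigma^1_t)$ also has rank $\mu_1$. Hence the
restriction
\begin{equation}\label{eq:res}
  H^q(D^2_t)\to H^q(\Sigma^1_t)
\end{equation}
is bijective for $q<e-1$, and injective with cokernel of dimension $\mu_1$ for
$q=e-1$. Furthermore $H^q(D^2_t)=0$ for $q>e$. The first formula of the theorem
now follows from Proposition \ref{prop:sigma}.

The dimensions in degrees $q\neq e$ do not depend on the field. By the Euler
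characteristic, neither does the dimension in degree $e$. The integral homology
of $D^2_t$ is finitely generated, so it is free.

The involution acts trivially in degrees $q<e$, because \eqref{eq:res} is
injective there. Let $b^+$ and $b^-$ be the dimensions of its eigenspaces on
$H^e(D^2_t;\QQ)$. Its Lefschetz number is the Euler characteristic of its fixed
set $\Sigma^1_t$. Cancelling the terms of degree below $e$ leaves
\[
  (-1)^e(b^+-b^-)=(-1)^{e-1}\mu_1.
\]
Therefore $b_e=b^++b^-=2b^--\mu_1$. \qed

\section{Higher multiple points}

\subsection{Germs of high multiplicity}

The main step towards Theorem \ref{thm:higher} is the following estimate. Its
bound is linear in $j$, although the space of jets involved has dimension of
order $j^r$.

\begin{proposition}\label{prop:mult}
Let $X_j\subset X$ be the set where $F$ has multiplicity at least $j\geq1$.
Then, near the origin,
\[
  \cd\KK_{X_j}\leq(j-1)(rc+1).
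\]
\end{proposition}

\begin{proof}
The case $j=1$ is trivial, so let $j\geq2$. Let $\OO=\CC[[x_1,\dots,x_r]]$,
with maximal ideal $\mm$, and let $J=(\mm/\mm^j)^{r+c}$. For $h\in J$, let
$I_h$ be the ideal generated by $\mm^j$ and the components of $h$. Put
\[
  L=\{h\in J:\dim\OO/I_h\geq j\}.
\]
An ideal $I$ of colength $w<j$ contains $\mm^w$, so $\mm I\supset\mm^j$. By
Nakayama's lemma, a germ $(\CC^r,0)\to(\CC^{r+c},0)$ has multiplicity at least
$j$ exactly when its jet lies in $L$.

In suitable coordinates $F(x,u)=(h(x,u),u)$, with $x\in\CC^r$. Then $X_j$ is
the preimage of $L$ under the map which sends $(x,u)$ to the jet of
$h(x+\,\cdot\,,u)-h(x,u)$. By Lemma \ref{lem:cd} and the triangle
$\KK_J\to\KK_L\to\KK_{J\setminus L}[1]$, it is enough to prove that
\begin{equation}\label{eq:goal}
  \cd\KK_{J\setminus L}\leq(j-1)(rc+1)-1.
\end{equation}

Decompose $J\setminus L$ according to the colength $w$ of $I_h$, where
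$1\leq w\leq j-1$. On each of these reduced varieties, $h\mapsto I_h$ is a
morphism to the punctual Hilbert scheme of ideals of colength $w$. Filter that
Hilbert scheme by closed subsets so that each successive difference $H$ is
smooth, connected and affine, and $\nu=\dim I/\mm I$ is constant on $H$. Let
$J_H$ be the preimage of $H$. Then $\KK_{J\setminus L}$ is an iterated
extension of the sheaves $\KK_{J_H}$. We may assume $\nu\leq r+c$, since
otherwise $J_H$ is empty.

Let $P\subset H\times J$ be the set of pairs $(I,h)$ such that the components
of $h$ lie in $I$. It is a vector subbundle of codimension $(w-1)(r+c)$. Let
$P^\circ\subset P$ be the open set where these components span $I/\mm I$.
Locally on $H$, it is the preimage of the set of injective maps under a
morphism $P\to\Hom(\CC^\nu,\CC^{r+c})$. Lemmas \ref{lem:matrices} and
\ref{lem:cd} show that, on $H\times J$,
\[
  \cd\KK_{P^\circ}\leq s:=(w-1)(r+c)+\nu(r+c-\nu).
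\]
The set $P^\circ$ is the graph of $J_H\to H$. Hence the projection
$p\colon H\times J\to J$ satisfies $Rp_!\KK_{P^\circ}=\KK_{J_H}$. Since $p$ is
affine, $Rp_!$ preserves ${}^pD^{\geq0}$ by Artin's theorem
\cite[Section 4.1]{BBD}. It follows that $\cd\KK_{J_H}\leq s-\dim H\leq s$.

We now bound $s$. For $I\in H$ we have
\[
  r\leq\nu\leq(r-1)w+1.
\]
The first inequality holds because $I$ has height $r$. For the second, regard
$I$ as a polynomial ideal and pass to an initial ideal, which has colength $w$
and at least as many generators. Each of its minimal monomial generators, apart
from the power of $x_1$, is the product of some $x_a$ with $a\geq2$ and one of
the $w$ standard monomials.

Write $\nu=r+a$, so that $0\leq a\leq(r-1)(w-1)$. Then
\[
  \nu(r+c-\nu)=rc+a(c-r-a)\leq rc+(w-1)(r-1)(c-1).
\]
Since $r+c+(r-1)(c-1)=rc+1$, we obtain $s\leq w(rc+1)-1$. As $w\leq j-1$, this
proves \eqref{eq:goal}.
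\end{proof}

\subsection{Proof of Theorem \ref{thm:higher}}

Put $\mathcal L_j=F_*\KK_{X_j}$. By Proposition \ref{prop:mult} and Lemma
\ref{lem:cd},
\[
  \cd\mathcal L_j\leq\kappa(j):=c+(j-1)(rc+1)=jc+(j-1)\delta.
\]
Let $\mathbf j=(j_1,\dots,j_l)$ be a sequence of positive integers. The sheaf
$\mathcal L_{j_1}\otimes\dots\otimes\mathcal L_{j_l}$ is the direct image on
$Y$ of the constant sheaf on $X_{j_1}\times_Y\dots\times_YX_{j_l}$. Let
$\mathcal U_{\mathbf j}$ be the subsheaf coming, by extension by zero, from the
open set of tuples of distinct points. We claim that
\begin{equation}\label{eq:U}
  \cd\mathcal U_{\mathbf j}\leq\kappa(j_1)+\dots+\kappa(j_l).
\end{equation}

We argue by induction on $l$. The tensor product satisfies this bound by Lemma
\ref{lem:cd}. Let $\mathcal Q$ be its quotient by $\mathcal U_{\mathbf j}$,
which is zero if $l=1$. Decomposing the tuples according to which entries
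coincide presents $\mathcal Q$ as an iterated extension of sheaves
$\mathcal U_{\mathbf j'}$. Each $\mathbf j'$ is a proper subsequence of
$\mathbf j$, because $X_a\cap X_b=X_{\max(a,b)}$. By induction, $\mathcal Q$
also satisfies the bound. The triangle
\[
  \mathcal Q[-1]\to\mathcal U_{\mathbf j}\to
  \mathcal L_{j_1}\otimes\dots\otimes\mathcal L_{j_l}
\]
proves \eqref{eq:U}.

Now let $\mathcal D$ be the direct image on $Y$ of the constant sheaf on
$\widehat D^k(F)$. Filter it by the number $l$ of distinct entries in a tuple.
This filtration is $S_k$-invariant. Its graded piece $\mathcal D_l$ is a direct
sum of sheaves $\mathcal U_{\mathbf j}$ with $j_1+\dots+j_l=k$, one for each
partition of $\{1,\dots,k\}$ into $l$ blocks. By \eqref{eq:U},
\begin{equation}\label{eq:Dl}
  \cd\mathcal D_l\leq kc+(k-l)\delta.
\end{equation}
In particular, $\cd\mathcal D\leq kc+(k-1)\delta$.

At a point of the target where $f$ is stable, the unfolding $F$ is trivial.
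Hence $\phi\mathcal D$ is supported on the instability locus. The stalk
$\mathcal D_0$ is either zero or $\KK$, generated by the constant section. Lemma
\ref{lem:lef}, with $m=n+c$, shows that the part of $\widehat D^k(f_t)$ over
$B$ has no reduced cohomology in degrees
\[
  0\leq q<n+c-kc-(k-1)\delta-d=n_k-d-(k-1)\delta.
\]
This holds over every field, and so it holds for integral homology. If $k\leq7$
or if $f_t$ has corank at most two, this space is $D^k_t$ by Lemma
\ref{lem:hat}. This proves i), together with its extension to all $k$ in
corank at most two.

For ii), take $\KK=\QQ$. The stalks of $\mathcal D_l$ are sums of permutation
representations induced from subgroups $S_{j_1}\times\dots\times S_{j_l}$. By
Young's rule, $\lambda$ can occur in such a representation only if
\begin{equation}\label{eq:young}
  \ell\leq l\qquad\text{and}\qquad\lambda_1\geq\max_a j_a.
\end{equation}
So the $\lambda$-isotypic part $\mathcal D^\lambda$ is an iterated extension of
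direct summands of the $\mathcal D_l$ with $l\geq\ell$. By \eqref{eq:Dl},
\[
  \cd\mathcal D^\lambda\leq kc+(k-\ell)\delta,
\]
and Lemma \ref{lem:lef} gives the required vanishing for $\widehat D^k(f_t)$.

If $f_t$ has corank at most two, we are done as before. In general, every tuple
in $\widehat D^k(f_t)\setminus D^k(f_t)$ has an entry repeated at least eight
times, by Lemma \ref{lem:hat}. When $\lambda_1\leq7$, such tuples contribute
nothing to the stalks of $\mathcal D^\lambda$, by \eqref{eq:young}. The two
spaces therefore have the same $\lambda$-isotypic cohomology over $B$. \qed

\subsection{Returning to the examples}\label{sec:sharp}

For $k=2$ and $d=0$, Theorem \ref{thm:higher} gives vanishing in degrees below
$n-rc-1$. For $r\geq2$, Theorem \ref{thm:double} shows that there is homology
in degree $n-rc-1$ in two situations.

The first is when $\mu_r\neq0$, as in the last case of Example
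\ref{ex:corank2}. The second is when $n=r(r+c)-1$. Then
$S=\{1,\dots,r-1\}$ has $w(S)=n-c$, and it contributes a class of degree
$r^2-2=n-rc-1$. In Example \ref{ex:c1}, this is the class of degree $2$ for
corank two germs $(\CC^5,0)\to(\CC^6,0)$ and the class of degree $7$ for corank
three germs $(\CC^{11},0)\to(\CC^{12},0)$. Every $\mathcal A$-finite germ of
these two types attains the bound.

We do not know the optimal bounds for $k\geq3$. Nor do we know whether the
restrictions $k\leq7$ and $\lambda_1\leq7$ can be removed. They were used only
to compare $D^k$ with $\widehat D^k$. For $\widehat D^k$, the proof establishes
Theorem \ref{thm:higher} in every corank, for all $k$ and all $\lambda$.

\end{document}
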